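\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\newtheorem*{question}{Question}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbC}{\mathbb C}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Free actions on products of lens spaces]{Free actions on products of lens spaces\\ of unequal dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We show that if $(\bbZ/p)^r$ acts freely on a product of $k$ spherical space forms whose fundamental groups have order divisible by $p^2$, then $r\leq k$. Nothing is assumed about the dimensions or about the action on homology. For lens spaces with fundamental group $\bbZ/p$, where this bound was conjectured by Allday, we prove it for almost all dimensions. The bound fails as soon as one factor is simply connected, and with several such factors $r$ can be as large as $k+\lfloor k^2/8\rfloor$.
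\end{abstract}

\maketitle

\section{Introduction}\label{sect:introduction}

The \emph{rank} of a finite $p$-group is the largest $r$ for which it contains $(\bbZ/p)^r$. The rank conjecture predicts that the number of spheres needed for a free action on a product of spheres is governed by this invariant \cite{BC}. One direction asks for constructions. This is the motivation for the spheres with rank one isotropy built by Hambleton and Yal\c c\i n \cite{HY}. The other direction asks for a bound: if $(\bbZ/p)^r$ acts freely on a product of $k$ spheres, then $r$ should be at most $k$.

For $p=2$ the bound was recently proved by VandeBogert \cite{VdB}. For odd $p$ it is known for spheres of equal dimension \cite{Carlsson, ABr, ABe}, for spheres of large and nearly equal dimensions \cite{OY}, and when $p$ is more than three times the total dimension \cite{Hanke}. Allday \cite{Allday} conjectured the same bound for products of lens spaces. Here we study the following form of his problem.

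\begin{question}
Let $p$ be an odd prime, and let $M$ be a product of $k$ spherical space forms. When does a free action of $(\bbZ/p)^r$ on $M$ force $r\leq k$?
\end{question}

By a \emph{spherical space form} we mean a quotient $S^{2m-1}/\Gamma$, with $m\geq 2$, by a finite group acting freely and orthogonally. If $\Gamma$ is cyclic it is a \emph{lens space}. For lens spaces with $\Gamma=\bbZ/p$, the bound is known in two settings (see Yal\c c\i n \cite{Y1}):
\begin{enumerate}[(A)]
\item the action on homology is trivial;
\item all the factors have the same dimension.
\end{enumerate}
The case $p=2$ of real projective spaces is treated in \cite{AY, Y2}, again under one of these two assumptions. In setting (B) the action on the fundamental group is controlled by an integral representation. Outside (A) and (B) this control is lost, since the group can mix the fundamental groups of factors of different dimensions. Our results concern this remaining situation.

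We write $|m|_p$ for the largest power of $p$ dividing $m$.

\begin{definition}\label{def:resonant}
A sequence $(m_1,\dots,m_k)$ of integers $\geq 2$ is \emph{resonant} at $p$ if there are indices $i,j$ with $m_i<m_j$ and $m_i\leq |m_j|_p$.
\end{definition}

Constant sequences are non-resonant, and so are all sequences of integers prime to $p$. Since $\sum_{m\leq N}|m|_p\leq N(1+\log_pN)$, the proportion of resonant sequences in $[2,N]^k$ is $O(\log N/N)$ for fixed $k$.

\begin{thma}
Let $p$ be an odd prime and let $M=\prod_{i=1}^k S^{2m_i-1}/\Gamma_i$ be a product of spherical space forms. Assume that one of the following holds:
\begin{enumerate}[\rm (i)]
\item $p^2$ divides $|\Gamma_i|$ for every $i$;
\item each $\Gamma_i$ has a Sylow $p$-subgroup of order $p$, and $(m_1,\dots,m_k)$ is not resonant at $p$.
\end{enumerate}
If $(\bbZ/p)^r$ acts freely on a finite-dimensional CW-complex $Y\simeq M$, then $r\leq k$.

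If the factors are lens spaces, then the value $r=k$ is attained, and for $p\geq 5$ every free action with $r=k$ is trivial on $H_1(Y;\bbF_p)$.
\end{thma}

Part (i) has no restriction on the odd prime, the dimensions, the number of factors or the action. Part (ii) contains the equidimensional theorem of \cite{Y1}, and proves Allday's conjecture for a set of dimensions of density one. Both parts come from a statement which does not mention spheres. For an abelian $p$-group $Z$, let $\Omega_1(Z)$ be the subgroup of elements of order dividing $p$.

\begin{definition}\label{def:lifts}
Let $E$ be a finite group. A finite $\bbF_pE$-module $W$ \emph{lifts to $\bbZ/p^2$} if $W\cong \widetilde W/p\widetilde W$ for some $(\bbZ/p^2)E$-module $\widetilde W$ which is free over $\bbZ/p^2$.
\end{definition}

\begin{thmb}
Let $p$ be odd, and let $G$ be a finite $p$-group acting freely on a non-empty finite-dimensional CW-complex $X$. Let $Z$ be an abelian normal subgroup of rank $k$ such that $E=G/Z$ is elementary abelian, and put $V=\Omega_1(Z)$. Suppose that
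\[
H^*(BV;\bbF_p)\to H^*(X/V;\bbF_p)
\]
is surjective, and that one of the following holds:
\begin{enumerate}[\rm (i)]
\item $Z$ has no direct factor of order $p$;
\item $Z=V$, and the $E$-module $V$ lifts to $\bbZ/p^2$.
\end{enumerate}
Then $\rank E\leq k$. If $p\geq 5$ and $\rank E=k$, then $E$ acts trivially on $Z/pZ$.
\end{thmb}

\begin{example}
Let $K$ be a simply connected compact Lie group of rank $k$ without $p$-torsion in its homology. Let $T$ be a maximal torus, and let $Z\cong(\bbZ/p^s)^k$ be the $p^s$-torsion subgroup of $T$, with $s\geq 2$. By Borel \cite{Borel}, $H^*(BT;\bbF_p)$ maps onto $H^*(K/T;\bbF_p)$. The Leray--Hirsch theorem for $T/V\to K/V\to K/T$ then gives the surjectivity required in Theorem B, with $X=K$. So the largest elementary abelian $p$-group acting freely on $K/Z$ has rank exactly $k$.
\end{example}

It is natural to expect that the bound persists when some of the factors are spheres. It does not.

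\begin{thmc}
Let $p$ be an odd prime, let $q$ be a multiple of $p$, and let $a,b\geq1$. There is a product of $a$ lens spaces with fundamental group $\bbZ/q$ and $b$ spheres on which $(\bbZ/p)^r$ acts freely, smoothly and homologically trivially, with
\[
r=a+b+\lfloor ab/2\rfloor .
\]
If $b=1$ one can also take $r=2a$, and if $a=1$ one can take $r=2b+1$.
\end{thmc}

For instance, $(\bbZ/p)^3$ acts freely on the product of one lens space and one sphere. Taking $a$ and $b$ as equal as possible gives $r=k+\lfloor k^2/8\rfloor$ for $k=a+b$ factors.

We should say clearly what is not proved. The rank conjecture for spheres at odd primes is not settled here. Nor is Allday's conjecture for resonant dimensions; Remark \ref{rem:shear} shows where our argument stops.

Several ingredients are known. The passage to a group extension is the method of \cite{Y1}, and Section \ref{sect:extensions} adapts to our setting the kind of argument that handles homologically trivial actions. The count of $p$-th powers there goes back to Thompson (see \cite[III.12]{Huppert}). Lemma \ref{lem:replacement} is a form of the replacement theorems of Thompson and Timmesfeld (see \cite[\S 9.2]{KS}). Integral representations were used to bound ranks in \cite{ABe, Y1}. The new points are that a lift to $\bbZ/p^2$ is already enough, also for $p=3$, and that such a lift exists in the two cases of Theorem A. Theorem C is a short combination of Ol'shanskii's alternating forms \cite{Olsh} with a theorem of \"Unl\"u and Yal\c c\i n \cite{UY}. Ol'shanskii's groups were brought into this subject in \cite{AY}.

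Here is the plan of the paper. Section \ref{sect:extensions} bounds the part of $E$ which acts trivially on $Z/pZ$, and Section \ref{sect:lifts} bounds the rest. In Section \ref{sect:lens} we lift the action on the fundamental group in non-resonant dimensions. Section \ref{sect:constructions} contains the actions needed for Theorem C, and the main theorems are assembled in Section \ref{sect:main}.

Throughout, $p$ is an odd prime, actions on CW-complexes permute the cells, and cohomology has coefficients in $\bbF_p$ unless others are shown.

\section{Free actions and group extensions}\label{sect:extensions}

In this section $G$, $X$, $Z$, $V$ and $E$ are as in Theorem B. We write $Z$ additively and set $W=Z/pZ$. Conjugation makes $Z$ and $W$ into $E$-modules. Our aim is the following estimate.

\begin{proposition}\label{pro:kernel}
Let $E_0$ be the kernel of the action of $E$ on $W$. Then $E_0$ embeds in $W^E$.
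\end{proposition}

The topological hypothesis enters only through the next lemma.

\begin{lemma}\label{lem:LH}
If $g\in G$ centralizes $V$ and $g^p=1$, then $g\in V$.
\end{lemma}

\begin{proof}
Suppose not, and let $A=V\times\langle g\rangle$. Consider the fibration
\[
EA\times_VX\to EA\times_AX\to B\langle g\rangle .
\]
Since $A$ acts freely, its fiber is homotopy equivalent to $X/V$ and its total space to $X/A$. The composite
\[
H^*(BA)\to H^*(X/A)\to H^*(X/V)
\]
is also the composite of the two surjections $H^*(BA)\to H^*(BV)\to H^*(X/V)$. So restriction to the fiber is onto. By the Leray--Hirsch theorem,
\[
H^*(X/A)\cong H^*(B\langle g\rangle)\otimes H^*(X/V).
\]
The right side is nonzero in arbitrarily high degrees, although $X/A$ is finite-dimensional. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $x\in E_0$, and put $N=x-1\in\End(Z)$. Then $pN=0$, $N^2=0$ and $N(V)=0$.
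\end{lemma}

\begin{proof}
In case (ii) of Theorem B we have $Z=W$, so $N=0$. Consider case (i). The endomorphism $N$ is nilpotent. Expanding $(1+N)^p=1$ gives $N^p=-pNu$, where $u$ is a polynomial in $N$ with constant term $1$, and is therefore invertible.

Since $N(Z)\subseteq pZ$, we have $N^{j+1}(Z)\subseteq p^jN(Z)$ for all $j$. As $p\geq3$, it follows that
\[
pN(Z)=N^p(Z)\subseteq p^{p-1}N(Z)\subseteq p\cdot pN(Z).
\]
Hence $pN(Z)=0$. Thus $N$ kills $pZ$, which contains $N(Z)$. It also contains $V$, because $Z$ has no direct factor of order $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:kernel}]
Let $C$ be the preimage of $E_0$ in $G$. In $C/pZ$ the subgroup $W$ is central of exponent $p$, and the quotient $E_0$ is elementary abelian. So in this group
\[
(xy)^p=x^py^p[y,x]^{p(p-1)/2}=x^py^p ,
\]
and all $p$-th powers lie in $W$. Taking $p$-th powers therefore induces a homomorphism $\theta\colon E_0\to W$. It commutes with conjugation by $G$, which is trivial on $E_0$ because $E$ is abelian. So the image of $\theta$ lies in $W^E$.

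Suppose that $x\in C$ represents an element of $\ker\theta$, so that $x^p=pz$ for some $z\in Z$. Put $y=z^{-1}x\in C$. By Lemma \ref{lem:stable}, the operator $1+x+\dots+x^{p-1}$ on $Z$ equals $p+\binom p2N=p$. In additive notation we get
\[
y^p=-(1+x+\dots+x^{p-1})z+x^p=-pz+pz=0 .
\]
By Lemma \ref{lem:stable} again, $y$ centralizes $V$. Lemma \ref{lem:LH} gives $y\in V$, and so $x\in Z$. Hence $\theta$ is injective.
\end{proof}

\section{Modules which lift to $\bbZ/p^2$}\label{sect:lifts}

This section is purely algebraic. We prove the following inequality.

\begin{proposition}\label{pro:offender}
Let $E$ be an elementary abelian $p$-group, and let $W$ be an $\bbF_pE$-module which lifts to $\bbZ/p^2$. Let $\overline E$ be the image of $E$ in $GL(W)$. Then
\[
|\overline E|\,|W^E|\leq|W| .
\]
If $p\geq5$ and $\overline E\neq1$, the inequality is strict.
\end{proposition}

A group $B$ acts \emph{quadratically} on $W$ if $(g-1)(h-1)W=0$ for all $g,h\in B$. We write $[W,B]$ for the span of the vectors $(g-1)w$, and we put $\mu(B)=|B|\,|W^B|$. The first step reduces the problem to quadratic actions.

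\begin{lemma}\label{lem:replacement}
Let $A\neq1$ be an abelian $p$-group acting faithfully on a finite $\bbF_p$-vector space $W$, with $\mu(A)\geq|W|$. Then some subgroup $1\neq B\leq A$ acts quadratically and has $\mu(B)\geq\mu(A)$.
\end{lemma}

\begin{proof}
Among the nontrivial subgroups for which $\mu$ is largest, choose a minimal one $B$. Since $\mu(B)\geq|W|=\mu(1)$, it maximizes $\mu$ among all subgroups.

Fix $w\in W$. Let $U$ be the span of the vectors $(g-1)w$ with $g\in B$, and let $B'\leq B$ be the subgroup fixing $U$ pointwise. We must show that $B'=B$.

Suppose that $(g-1)w\equiv(h-1)w$ modulo $W^B$. Then $(h^{-1}g-1)w\in W^B$. For every $l\in B$ we obtain
\[
(h^{-1}g-1)(l-1)w=(l-1)(h^{-1}g-1)w=0,
\]
and so $h^{-1}g\in B'$. This shows that $|B:B'|\leq|U+W^B:W^B|$. Since $U+W^B\subseteq W^{B'}$, we have
\[
\mu(B')\geq|B'|\,|U+W^B|\geq\mu(B).
\]
By maximality these are equalities, and $W^{B'}=U+W^B$.

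If $B'=1$, then $W=[W,B]+W^B$, so $[W,B]=[[W,B],B]$. As $B$ is a $p$-group, this forces $[W,B]=0$, contrary to faithfulness. Hence $B'\neq1$, and $B'=B$ by minimality.
\end{proof}

For the next two lemmas, fix a lift $\widetilde W$ of $W$. For $g\in E$ let $N_g=g-1\in\End(\widetilde W)$, and let $n_g\in\End(W)$ be its reduction. Multiplication by $p$ identifies $\End(W)$ with $p\End(\widetilde W)$.

\begin{lemma}\label{lem:five}
If $p\geq5$ and $n_g^2=0$, then $n_g=0$.
\end{lemma}

\begin{proof}
We have $N_g^2\in p\End(\widetilde W)$, so $pN_g^2=0$ and $N_g^4=0$. Therefore $0=(1+N_g)^p-1=pN_g$, which says that $n_g=0$.
\end{proof}

For $p=3$ quadratic elements do occur, for example on $\bbZ[e^{2\pi i/3}]/9$. We show that there cannot be too many of them.

\begin{lemma}\label{lem:three}
Let $p=3$, and let $B\leq E$ act faithfully and quadratically on $W$. Then $\mu(B)\leq|W|$.
\end{lemma}

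\begin{proof}
For $g,h\in B$ we have $n_gn_h=0$. So $N_gN_h=3M_{g,h}$ for a unique $M_{g,h}=M_{h,g}\in\End(W)$. Writing the product $N_lN_gN_h$ in different orders gives
\begin{equation}\label{eq:one}
n_lM_{g,h}=M_{g,h}n_l=n_gM_{l,h}.
\end{equation}
The relation $g^3=1$ reads $3N_g+N_g^3=0$, because $3N_g^2=0$. With $P_g=-M_{g,g}$ this becomes
\begin{equation}\label{eq:two}
n_gP_g=n_g .
\end{equation}
Finally, $N_{gh}=N_g+N_h+N_gN_h$ gives
\begin{equation}\label{eq:three}
n_{gh}=n_g+n_h,\qquad M_{gh,l}=M_{g,l}+M_{h,l}+n_gM_{h,l}.
\end{equation}

Put $U=W/W^B$. The maps $n_l$ induce maps $U\to W$ with no common kernel. By \eqref{eq:one}, each $M_{g,h}$ preserves $W^B$ and so acts on $U$. An operator on $W$ which preserves $W^B$ vanishes on $U$ precisely when its composite with every $n_l$ is zero. In particular $n_gM_{h,l}$ vanishes on $U$. By \eqref{eq:three}, the function $(g,h)\mapsto M_{g,h}\in\End(U)$ is then symmetric and biadditive.

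Consider the expression
\[
Q(l,g,h,g',h')=n_lM_{g,h}M_{g',h'} .
\]
By \eqref{eq:one}, it is unchanged when $l$ is exchanged with $g$ or $h$. Moving $n_l$ past $M_{g,h}$ first, we see that it is also unchanged when $l$ is exchanged with $g'$ or $h'$. So $Q$ is symmetric in all five variables. It follows that the operators $M_{g,h}$ commute on $U$. Moreover, by \eqref{eq:one} and \eqref{eq:two},
\[
n_lP_g^2=Q(l,g,g,g,g)=n_gM_{g,g}M_{l,g}=-n_gM_{l,g}=n_lP_g .
\]
So the $P_g$ are commuting idempotents on $U$, and they have a common basis of eigenvectors $u_1,\dots,u_d$. By polarization, each $u_j$ is an eigenvector of every $M_{g,h}$.

Fix $u=u_j$, and consider the homomorphism $B\to W$ given by $g\mapsto n_gu$. Suppose that $n_gu\neq0$. Then $P_gu=u$ by \eqref{eq:two}. For every $h\in B$ we get
\[
n_hu=-n_hM_{g,g}u=-n_gM_{h,g}u\in\bbF_3\cdot n_gu .
\]
Thus the homomorphism has image of order at most $3$. The kernels for $j=1,\dots,d$ intersect trivially, since $B$ acts faithfully. Hence $|B|\leq3^d=|W:W^B|$.
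\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:offender}]
Choose a complement $A\leq E$ to the kernel of the action on $W$. Then $A\cong\overline E$ acts faithfully and $W^A=W^E$. We may assume that $A\neq1$ and $\mu(A)\geq|W|$, since otherwise there is nothing to prove. Lemma \ref{lem:replacement} gives a nontrivial quadratic subgroup $B$ with $\mu(B)\geq\mu(A)$. For $p\geq5$ this contradicts Lemma \ref{lem:five}. For $p=3$, Lemma \ref{lem:three} gives $\mu(A)\leq\mu(B)\leq|W|$.
\end{proof}

\section{The action on the fundamental group}\label{sect:lens}

Let $V=(\bbZ/p)^k$ act on $S=\prod_{i=1}^kS^{2m_i-1}$, with the $i$-th factor of $V$ acting freely and orthogonally on the $i$-th sphere and trivially on the others. We call this a \emph{product action}. We have
\[
H^*(BV)=\Lambda(a_1,\dots,a_k)\otimes\bbF_p[t_1,\dots,t_k],\qquad t_i=\beta a_i .
\]
By the Gysin sequence and the K\"unneth theorem, $H^*(BV)\to H^*(S/V)$ is surjective, with kernel $I=(t_1^{m_1},\dots,t_k^{m_k})$. The following result supplies the lift needed when the fundamental groups have order $p$.

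\begin{proposition}\label{pro:lattice}
Let $G$ be a finite $p$-group containing $V$ as a normal subgroup. Let $X$ be a free $G$-CW-complex which is $V$-homotopy equivalent to $S$. If $(m_1,\dots,m_k)$ is not resonant, then $V$ is the reduction mod $p$ of a $\bbZ[G/V]$-lattice.
\end{proposition}

\begin{proof}
The span of the $t_i$ is the dual module $V^*$, and it is enough to lift $V^*$. The group $G$ acts compatibly on $H^*(BV)$ and $H^*(X/V)$. So it preserves $I$, and also the monomial ideal $J=I\cap\bbF_p[t_1,\dots,t_k]$. Let $U_m$ be the span of those $t_i$ with $m_i=m$.

Take $g\in G$ and an index $j$, and write $gt_j=\sum_ic_it_i$ and $m=m_j$. Every monomial occurring in $(gt_j)^m$ lies in $J$. The coefficient of $t_i^m$ is $c_i^m$, so $c_i\neq0$ implies $m_i\leq m$. Thus $g$ preserves the filtration of $V^*$ by the subspaces $\bigoplus_{m'\leq m}U_{m'}$. Being invertible, it acts invertibly on the filtration quotients. So there is an index $h$ with $m_h=m$ and $c_h\neq0$.

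Suppose that $c_i\neq0$ for another index $i$, and put $e=|m|_p$. The monomial $t_i^et_h^{m-e}$ occurs in $(gt_j)^m$ with coefficient
\[
\binom me c_i^ec_h^{m-e}\neq0,
\]
since $\binom me\equiv m/e\pmod p$. This monomial lies in $J$, and $m-e<m_h$, so $m_i\leq e$. Non-resonance now forces $m_i=m$, and then $m=e$.

We conclude that every $U_m$ is a $G$-submodule, and that $G$ permutes the lines $\bbF_pt_i\subseteq U_m$ unless $m$ is a power of $p$. We lift each $U_m$ separately.

If $m$ is not a power of $p$, the stabilizer of a line acts trivially on that line, because $G$ is a $p$-group. So $U_m$ is a permutation module for $G/V$, and it lifts to $\bbZ$.

If $m$ is a power of $p$, then $\ell\mapsto\ell^m$ is a linear $G$-map $U_m\to I^{2m}$, where $I^{2m}$ denotes the part of $I$ in degree $2m$. Let $CX$ be the cone on $X$. Since $H^*_V(CX)\to H^*_V(X)$ is surjective, the exact sequence of the pair identifies $H^{2m}_V(CX,X)$ with $I^{2m}$. Forgetting the action of $V$ gives a $G$-map
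\[
\sigma\colon I^{2m}\cong H_V^{2m}(CX,X)\to H^{2m}(CX,X)\cong H^{2m-1}(X).
\]
For $m_i=m$, the class $t_i^m$ is a nonzero multiple of the Euler class of the $i$-th sphere. Its preimage in $H^{2m}_V(CX,X)$ is the same multiple of the Thom class, pulled back along the projection to that sphere. So $\sigma(t_i^m)$ is a nonzero multiple of the generator of $H^*(X)$ belonging to the $i$-th sphere.

It follows that $U_m$ is $G$-isomorphic to the module of indecomposables $QH^{2m-1}(X;\bbF_p)$. This is the reduction of the lattice $QH^{2m-1}(X;\bbZ)$. The group $V$ acts trivially on this lattice, since it preserves the orientation of each sphere.
\end{proof}

\begin{remark}\label{rem:shear}
The proposition needs some hypothesis on the dimensions. Let $G$ be extraspecial of order $p^3$ and exponent $p$, and let $V=\langle z,c\rangle$ with $c$ central and $z$ not central. Let $\chi$ be a character of $G$ which is nontrivial on $z$, and let $R$ be an irreducible representation of dimension $p$. Then
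\[
R|_V\cong\psi\otimes(1\oplus\chi\oplus\dots\oplus\chi^{p-1}),
\]
where $\psi$ is trivial on $z$ and nontrivial on $c$.

The reduced complex $K$-group of a lens space is finite. So for suitable $n$, the bundle over $S(\chi^{\oplus m})/\langle z\rangle$ associated to $n(1\oplus\chi\oplus\dots\oplus\chi^{p-1})$ is trivial. Then $(S(\chi^{\oplus m})\times S(R^{\oplus n}))/V$ is a product of lens spaces of dimensions $2m-1$ and $2np-1$. The group $G/V$ acts on its fundamental group by a transvection. For $p\geq5$ this action does not lift to $\bbZ/p^2$, by Lemma \ref{lem:five}.

This particular action is not free, but it shows that transvections between factors of different dimensions do occur. Groups of such transvections can violate the inequality of Proposition \ref{pro:offender}: consider $\Hom(\bbF_p^a,\bbF_p^b)$ acting on $\bbF_p^a\oplus\bbF_p^b$ with $b\geq2$. We do not know how to exclude them from free actions.
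\end{remark}

\section{Products with simply connected factors}\label{sect:constructions}

We now construct actions on products of lens spaces whose isotropy has small rank. They can be made free by the following result.

\begin{theorem}[{\"Unl\"u--Yal\c c\i n \cite[Theorem 1.1 and Section 4]{UY}}]\label{thm:UY}
Let a finite group act smoothly on a closed manifold $M$, with abelian isotropy subgroups of rank at most $b$. Then it acts freely and smoothly on $M\times S^{n_1}\times\dots\times S^{n_b}$ for some $n_1,\dots,n_b$. If the action on $M$ is homologically trivial, the new action can be chosen homologically trivial.
\end{theorem}

Given alternating bilinear forms $\omega_1,\dots,\omega_a$ on $\bbF_p^n$, we call a subspace \emph{isotropic} if all of the forms vanish on it. The first case of the next lemma is Ol'shanskii's counting argument \cite{Olsh}.

\begin{lemma}\label{lem:forms}
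In each of the following cases there are $a$ alternating forms on $\bbF_p^n$ with no isotropic subspace of dimension $b+1$:
\begin{enumerate}[\rm (i)]
\item $n=b+\lfloor ab/2\rfloor$;
\item $b=1$ and $n=a$;
\item $a=1$ and $n=2b$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), put $d=b+1$; we may assume $n\geq d$. Choose the forms independently and uniformly at random. A given $d$-dimensional subspace is isotropic with probability $p^{-adb/2}$. The number of such subspaces is less than
\[
p^{d(n-d)}\prod_{i\geq1}(1-p^{-i})^{-1}<2p^{d(n-d)}.
\]
Since $n-d-ab/2\leq-1$, the expected number of isotropic ones is less than $2p^{-d}<1$.

For (ii), identify $\bbF_p^n$ with the field $\bbF_{p^a}$, and take the $a$ coordinates of $xy^p-x^py$. For $y\neq0$ this vanishes only if $x/y\in\bbF_p$. For (iii), take a symplectic form.
\end{proof}

\begin{proposition}\label{pro:heisenberg}
Suppose that $F=\bbF_p^n$, with $n\geq1$, carries $a$ alternating forms with no isotropic subspace of dimension $b+1$. Let $q$ be a multiple of $p$, and let $L=S(\bbC[F])/\mu_q$, where the group $\mu_q$ of $q$-th roots of unity acts by scalars. Then $(\bbZ/p)^{a+n}$ acts smoothly and homologically trivially on $L^a$, with isotropy of rank at most $b$.
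\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/p}$. For $x\in F$ and $1\leq i\leq a$, define a unitary operator on $\bbC[F]$ by
\[
T_i(x)\delta_y=\zeta^{\omega_i(x,y)/2}\,\delta_{x+y},
\]
where $1/2$ is taken in $\bbF_p$. Then $T_i(x)T_i(x')=\zeta^{\omega_i(x,x')/2}T_i(x+x')$, and hence
\begin{equation}\label{eq:commutator}
T_i(x)T_i(x')=\zeta^{\omega_i(x,x')}T_i(x')T_i(x).
\end{equation}
Since $\zeta\in\mu_q$, the operators $T_i(x)$ define an action of $F$ on $L$. It commutes with the free action of $\mu_{pq}/\mu_q\cong\bbZ/p$ by scalars. Using $T_i$ on the $i$-th factor, we obtain an action of $(\bbZ/p)^a\times F$ on $L^a$. It factors through a connected group, so it is homologically trivial.

Let $H$ be the stabilizer of a point $([v_1],\dots,[v_a])$. It meets $(\bbZ/p)^a$ trivially, so it embeds in $F$. For every $x$ in its image, $v_i$ is an eigenvector of $T_i(x)$. By \eqref{eq:commutator} the image is isotropic, and so $\rank H\leq b$.
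\end{proof}

\begin{remark}
The same operators give an action of $F$ on $(\bbC P^{p^n-1})^a$ with isotropy of rank at most $b$. By Theorem \ref{thm:UY}, the group $(\bbZ/p)^{b+\lfloor ab/2\rfloor}$ acts freely on a product of $a$ complex projective spaces and $b$ spheres. A torus acting freely on such a product has rank at most $b$, by Allday and Halperin \cite{AH}. So their inequality has no direct mod $p$ analogue, even for manifolds with torsion-free homology.
\end{remark}

\section{Proof of the main theorems}\label{sect:main}

We begin with Theorem B, from which Theorem A will follow.

\begin{proof}[Proof of Theorem B]
The $E$-module $W=Z/pZ$ has dimension $k$, and it lifts to $\bbZ/p^2$. In case (ii) this is assumed. In case (i), the module $Z/p^2Z$ is free over $\bbZ/p^2$ and provides the lift.

Let $E_0$ be the kernel of the action on $W$, and let $\overline E=E/E_0$. Propositions \ref{pro:kernel} and \ref{pro:offender} give
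\[
|E|=|E_0|\,|\overline E|\leq|W^E|\,|\overline E|\leq|W|=p^k .
\]
If $p\geq5$ and $\overline E\neq1$, the second inequality is strict.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $E=(\bbZ/p)^r$ act freely on $Y\simeq M$, and let $X$ be the universal cover of $Y$. The group $\pi_1(Y/E)$ acts freely on $X$. It is an extension of $E$ by $\pi=\pi_1(Y)\cong\prod_i\Gamma_i$. A homotopy equivalence $Y\to M$ lifts to a $\pi$-homotopy equivalence $X\to\prod_iS^{2m_i-1}$.

Choose a Sylow $p$-subgroup $Z_i$ of each $\Gamma_i$. It is cyclic, because $p$ is odd and $Z_i$ acts freely on a sphere. Put $Z=\prod_iZ_i$, and let $G$ be a Sylow $p$-subgroup of $\pi_1(Y/E)$ containing $Z$. Then $Z=G\cap\pi$ is normal in $G$, it has rank $k$, and $G/Z\cong E$.

The group $V=\Omega_1(Z)$ acts on $\prod_iS^{2m_i-1}$ by a product action, so $H^*(BV)\to H^*(X/V)$ is surjective. In case (i), $Z$ has no direct factor of order $p$. In case (ii) we have $Z=V$, and this module lifts to $\bbZ/p^2$ by Proposition \ref{pro:lattice}. In both cases Theorem B gives $r\leq k$.

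Now suppose that the factors are lens spaces. Then $Z/pZ\cong H_1(Y;\bbF_p)$ as $E$-modules, so the last assertion of Theorem B gives the statement about $r=k$ and $p\geq5$.

It remains to realize $r=k$. Let $\Gamma_i$ have order $q$, with a generator having eigenvalues $e^{2\pi\sqrt{-1}\,w_j/q}$. The integers $w_j$ are prime to $q$, and hence to $pq$. So the diagonal matrix with eigenvalues $e^{2\pi\sqrt{-1}\,w_j/pq}$ generates a group which acts freely on the sphere and contains $\Gamma_i$ with index $p$. This gives a free action of $\bbZ/p$ on each factor, and so a free action of $(\bbZ/p)^k$ on $M$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose $n$ and the forms as in Lemma \ref{lem:forms}. By Proposition \ref{pro:heisenberg}, the group $(\bbZ/p)^{a+n}$ acts smoothly and homologically trivially on $L^a$, with isotropy of rank at most $b$. Theorem \ref{thm:UY} gives a free, smooth and homologically trivial action on the product of $L^a$ with $b$ spheres. The three cases of Lemma \ref{lem:forms} give the three values of $r=a+n$.
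\end{proof}

\begin{thebibliography}{99}

\bibitem{ABe} A.~Adem and D.~J. Benson, \emph{Elementary abelian groups acting on products of spheres}, Math. Z. \textbf{228} (1998), 705--712.

\bibitem{ABr} A.~Adem and W.~Browder, \emph{The free rank of symmetry of $(S^n)^k$}, Invent. Math. \textbf{92} (1988), 431--440.

\bibitem{AY} A.~Adem and E.~Yal\c c\i n, \emph{On some examples of group actions and group extensions}, J. Group Theory \textbf{2} (1999), 69--79.

\bibitem{Allday} C.~Allday, \emph{Elementary abelian $p$-group actions on lens spaces}, Topology Hawaii (Honolulu, HI, 1990), World Scientific, 1992, 1--11.

\bibitem{AH} C.~Allday and S.~Halperin, \emph{Lie group actions on spaces of finite rank}, Quart. J. Math. Oxford \textbf{29} (1978), 63--76.

\bibitem{BC} D.~J. Benson and J.~F. Carlson, \emph{Complexity and multiple complexes}, Math. Z. \textbf{195} (1987), 221--238.

\bibitem{Borel} A.~Borel, \emph{Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes}, T\^ohoku Math. J. \textbf{13} (1961), 216--240.

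\bibitem{Carlsson} G.~Carlsson, \emph{On the rank of abelian groups acting freely on $(S^n)^k$}, Invent. Math. \textbf{69} (1982), 393--400.

\bibitem{HY} I.~Hambleton and E.~Yal\c c\i n, \emph{Group actions on spheres with rank one prime power isotropy}, arXiv:1503.06298.

\bibitem{Hanke} B.~Hanke, \emph{The stable free rank of symmetry of products of spheres}, Invent. Math. \textbf{178} (2009), 265--298.

\bibitem{Huppert} B.~Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{KS} H.~Kurzweil and B.~Stellmacher, \emph{The theory of finite groups: an introduction}, Springer, 2004.

\bibitem{OY} O.~B. Okutan and E.~Yal\c c\i n, \emph{Free actions on products of spheres at high dimensions}, Algebr. Geom. Topol. \textbf{13} (2013), 2087--2099.

\bibitem{Olsh} A.~Yu. Ol'shanskii, \emph{The number of generators and orders of abelian subgroups of finite $p$-groups}, Math. Notes \textbf{23} (1978), 183--185.

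\bibitem{UY} \"O.~\"Unl\"u and E.~Yal\c c\i n, \emph{Fusion systems and group actions with abelian isotropy subgroups}, Proc. Edinb. Math. Soc. \textbf{56} (2013), 873--886; arXiv:1104.2696.

\bibitem{VdB} K.~VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\bibitem{Y1} E.~Yal\c c\i n, \emph{Free actions of $p$-groups on products of lens spaces}, Proc. Amer. Math. Soc. \textbf{129} (2001), 887--898.

\bibitem{Y2} E.~Yal\c c\i n, \emph{Free actions on products of real projective spaces}, arXiv:2506.04067.

\end{thebibliography}

\end{document}
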